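\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathbb O}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pd}{pd}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Classical freeness for the Deligne series]
{Classical freeness of affine vertex algebras of the Deligne exceptional series}
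\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B69; Secondary 17B67, 14E18, 05A19}

\begin{abstract}
J.~van Ekeren and R.~Heluani call a vertex algebra classically free if
its associated graded algebra is the arc algebra of Zhu's
$C_2$-algebra. M.~Primc and T.~\v Siki\'c found all leading terms of
the relations for the basic $C_n^{(1)}$-module by counting relations
among relations of length three. We carry their idea over to negative
levels and prove that the simple affine vertex algebra of level
$-h^\vee/6-1$ is classically free for $\g$ of type $A_2$, $G_2$, $D_4$,
$F_4$, $E_6$, $E_7$ and $E_8$. We also obtain a positive formula for its
character. The main step is a proof that, for every simple Lie algebra,
the arc scheme of the closure of the minimal nilpotent orbit is reduced.
\end{abstract}
\maketitle

\section{Introduction}

H.-S.~Li \cite{L} attached to every vertex algebra $V$ a commutative
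differential algebra $\gr V$. It is a quotient of the arc algebra
$J_\infty R_V$ of Zhu's $C_2$-algebra $R_V$ (see also \cite{A}).
J.~van Ekeren and R.~Heluani \cite{EH} call $V$ \emph{classically free}
if these two algebras coincide. It is an open problem to decide which
vertex algebras have this property. The Ising model, for example, does
not have it \cite{AEH}.

Among the simple affine vertex algebras $L_k(\g)$ of positive integer
level, classical freeness is known for $\mathfrak{sl}_2$ by \cite{MP}
and \cite{EH}, for $\mathfrak{sp}_{2n}$ by A.~Linshaw and B.~Song
\cite{LS}, and for $\mathfrak{sl}_n$ at level one by S.~Kanade
\cite{Ka}. Results at other levels are more recent. T.~Arakawa and
X.~Dai \cite{AD} proved it for $\mathfrak{sl}_2$ at the boundary
admissible levels. H.~Li and A.~Milas \cite{LM} studied the same question
for principal subspaces at admissible levels, and settled it in
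particular for the principal subspace of $L_{-5/3}(G_2)$.

In this paper we solve the problem for the Deligne exceptional series
\cite{De}
$$
A_1\subset A_2\subset G_2\subset D_4\subset F_4\subset E_6\subset E_7\subset E_8,
\qquad k=-h^\vee/6-1 .
$$
These vertex algebras occur in four-dimensional superconformal field
theory \cite{B}, and their associated variety is the closure
$\overline\OO$ of the minimal nilpotent orbit \cite{AM}. The case $A_1$
is contained in \cite{AD}. We know of no earlier proof for any of the
other seven. We show that all of them are classically free and that
$$
\ch L_k(\g)=\sum_{d\ge0}\frac{q^d\,\ch D(d\theta)}{(1-q)\cdots(1-q^d)},
$$
where $D(d\theta)$ is a level one Demazure module. On the way we prove,
for every simple $\g$, that the arc scheme of $\overline\OO$ is reduced,
and we compute the character of its coordinate ring. In type $C_n$ the
variety $\overline\OO$ is the cone over a quadratic Veronese variety,
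whose arcs were studied in \cite{DF}.

Our guiding idea is taken from M.~Primc and T.~\v Siki\'c \cite{PS}.
Their defining relations are the coefficients of quadratic fields. They
show that no unexpected leading terms arise by means of one count, in
length three, where the number of relations among relations is compared
with a number supplied by representation theory. We follow the same
plan for the complementary set of quadrics, with two changes. We treat
the Virasoro field as an extra generator, and we take leading terms with
respect to the number of its occurrences. The passage from length three
to arbitrary length is then made by a depth argument over the ring of
symmetric polynomials.

Several other tools are borrowed. The description of dual spaces by
symmetric polynomials goes back to B.~Feigin and A.~Stoyanovsky
\cite{FS}. Global Demazure modules and their connection with reduced arc
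schemes are due to I.~Dumanski, E.~Feigin and M.~Finkelberg \cite{DF},
\cite{DFF}. A filtration of $D(d\theta)$ related to ours was considered
by B.~Ravinder \cite{R}, whose results we do not use. The filtration of
$L_k(\g)$ in which the currents and the Virasoro field all have degree
one appears in the physics literature, see \cite{BMR}.

Sections 2--5 contain notation and preparatory results. In Section~6 we
describe the leading terms, and in Section~7 we make the count in length
three. The theorem on arcs is proved in Section~8 and classical freeness
in Section~9. Section~10 gives two resulting $q$-series identities.

\section{Affine vertex algebras and arc algebras}

Let $\g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a simple
complex Lie algebra with adjoint group $G$ and highest root $\theta$. We
identify $\g$ with $\g^*$ by the invariant form for which
$\langle\theta,\theta\rangle=2$. Let $e,h,f$ be an
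$\mathfrak{sl}_2$-triple for $\theta$, so that $\langle e,f\rangle=1$.
We write $V(\lambda)$ for the irreducible $\g$-module of highest weight
$\lambda$, and we put $\Omega(x)=\langle x,x\rangle$.

Let $\OO=Ge$, and let $I=\bigoplus I_d\subset\C[\g]$ be the ideal of
$\overline\OO$. By a theorem of Kostant (see \cite[\S10.1]{Ku}), $I$ is
generated by $I_2$, and
$$
S^2\g=V(2\theta)\oplus I_2 .
$$
We shall use the identity
\begin{equation}\label{E:min}
[x,[y,x]]=2\langle x,y\rangle x\qquad(x\in\OO,\ y\in\g),
\end{equation}
which is immediate for $x=e$.

Put $x(z)=\sum_{i\ge0}x_iz^i$, where the $x_i$ are generic elements of
$\g$. For an ideal $\mathfrak a\subset\C[\g]$, the arc algebra
$J_\infty(\C[\g]/\mathfrak a)$ is the polynomial ring in the coordinates
of all the $x_i$, divided by the coefficients of the series $p(x(z))$,
$p\in\mathfrak a$. It is enough to let $p$ run through a set of
generators of $\mathfrak a$.

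Let $V^k(\g)$ be the universal affine vertex algebra of level $k$ and let
$L_k(\g)$ be its simple quotient. We write $a(n)=a\otimes t^n$. For a
graded quotient $V$ of $V^k(\g)$, Li's filtration is a reindexing of the
PBW filtration. The algebra $R_V=V/(t^{-2}\g[t^{-1}])V$ is a quotient of
$\C[\g]$, and there is a surjection \cite{L}, \cite{A}
\begin{equation}\label{E:Li}
J_\infty R_V\longrightarrow\gr V,\qquad \langle a,x_i\rangle\mapsto a(-i-1).
\end{equation}
We give $x_i$ the conformal weight $i+1$, so that \eqref{E:Li} is a
graded map. By definition, $V$ is classically free if \eqref{E:Li} is
bijective.

The symbol $\ch$ records $\mathfrak h$-weights together with a grading,
counted by $q$. The symbol $\dim_q$ records the grading alone.
Inequalities between characters are coefficientwise. The Chevalley
involution acts on all the modules whose characters we compute, so these
characters do not change when we pass to graded duals. We put
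$(q)_d=(1-q)\cdots(1-q^d)$.

\section{Annihilating fields for the Deligne series}

In this section $\g$ is of type $A_2$, $G_2$, $D_4$, $F_4$, $E_6$, $E_7$
or $E_8$, and $k=-h^\vee/6-1$. Write
$$
I_2=\C\Omega\oplus W
$$
as a $\g$-module. Let $\{y_i\}$, $\{y^i\}$ be dual bases of $\g$. By
\cite{De}, the operator $\kappa=\sum\ad y_i\otimes\ad y^i$ acts on $W$ as
the scalar $-h^\vee/3-2=2k$. The data are:
$$
\begin{array}{c|ccccccc}
\g&A_2&G_2&D_4&F_4&E_6&E_7&E_8\\ \hline
\dim W&8&27&105&324&650&1539&3875\\
k&-3/2&-5/3&-2&-5/2&-3&-4&-6
\end{array}
$$
The following lemma is essentially known (cf.\ \cite{AM}). We include a
proof.

\begin{lemma}\label{L:W}
(i) The algebra $R_{L_k(\g)}$ is a quotient of $\C[\g]/(W)$.

(ii) The ideal $(W)$ contains $\Omega(x)\langle a,x\rangle$ for all
$a\in\g$, and hence it contains $\Omega^2$.
\end{lemma}

\begin{proof}
(i) For a symmetric tensor $w=\sum a_i\otimes b_i$ put
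$\sigma(w)=\sum a_i(-1)b_i(-1)\one$ and $w(y)=\sum\langle y,a_i\rangle b_i$.
The commutation relations give
$$
y(1)\sigma(w)=\big(2k\,w(y)-(\kappa w)(y)\big)(-1)\one .
$$
This vanishes for $w\in W$. Since $\g\otimes t$ generates $t\g[t]$, the
space $\sigma(W)$ generates a proper submodule of $V^k(\g)$. So it
vanishes in $L_k(\g)$. The image of $\sigma(w)$ in $\C[\g]$ is $w$.

(ii) Let $\pi\colon S^2\g\to W$ be the equivariant projection, and put
$Q(x)=\langle\pi(x\otimes x),\pi(x\otimes x)\rangle$. Then $Q\in(W)^2$, so
the partial derivatives of $Q$ lie in $(W)$. The quartic $Q$ is invariant
under all automorphisms of $\g$. It is therefore a multiple of
$\Omega^2$: only $D_4$ has primitive quartic invariants, and triality
fixes none of them. Finally $Q\ne0$, because on the compact form it is
the squared norm of a nonzero map.
\end{proof}

\section{Arcs and symmetric polynomials}

In Sections 4--8 the simple Lie algebra $\g$ is arbitrary. Let
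$K=\g\oplus\C\eta$. The current algebra $\g[t]$ acts on $K[z]$ and on
$K[[z]]$ by
\begin{equation}\label{E:act}
(y\otimes\phi)\big(x(z)+\tau(z)\eta\big)
=\phi(z)[y,x(z)]+\phi'(z)\langle y,x(z)\rangle\eta .
\end{equation}
The quotient of $K[z]$ by $\C[z]\eta$ is $\g[z]$ with the usual action.
We give $t$, $z$ and $\eta$ degree one.

Write $\tau(z)=\sum\tau_iz^i$. Let $\cS$ be the polynomial ring in the
$\tau_i$ and the coordinates of the $x_i$. It is graded by
\emph{length}, that is, by polynomial degree: $\cS=\bigoplus\cS_d$. It is
also graded by \emph{degree}, with $\deg x_i=i$ and $\deg\tau_i=i+1$. The
conformal weight is the sum of the length and the degree. Characters of
spaces of fixed length always refer to the degree.

The graded dual of $\cS_d$ is $S^d(K[z])$, which we write as
$$
\cM_d(K)=\big(K^{\otimes d}\otimes\C[z_1,\dots,z_d]\big)^{\fS_d}.
$$
The pairing of $\gamma^{\otimes d}$ with $p\in\cS_d$ is $p(\gamma)$. The
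space $\cM_d(K)$ is a finitely generated free module over
$\cA_d=\C[z_1,\dots,z_d]^{\fS_d}$, and the action of $\g[t]$ is
$\cA_d$-linear. Its quotient $\cM_d(\g)$ is dual to the polynomials of
length $d$ in the $x_i$ alone.

Let $\cO=J_\infty\C[\overline\OO]=\bigoplus\cO_d$, graded by length.
Since $I_2$ generates $I$, the graded dual of $\cO_d$ is
$$
M_d=\big\{F\in\cM_d(\g)\ \big|\ F|_{z_1=z_2}\in
V(2\theta)\otimes\g^{\otimes(d-2)}\otimes\C[z_2,\dots,z_d]\big\},
$$
with no condition for $d\le1$. This is a torsion-free $\cA_d$-module and
a $\g[t]$-module. Put $v_d=e^{\otimes d}$ and
$$
N_d=U(\g[t])v_d\subset M_d,\qquad \DD_d=U(\g[t])v_d\subset\cM_d(K).
$$
In both modules $(h\otimes t^s)v_d=2(z_1^s+\dots+z_d^s)v_d$. Hence $N_d$
and $\DD_d$ are $\cA_d$-submodules. Our aim is to prove that $N_d=M_d$.
We abbreviate
$$
n=\dim\g,\qquad a=\dim V(2\theta),\qquad b=\dim{\textstyle\bigwedge^2}\g,\qquad c=\dim I_2 .
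$$

\begin{lemma}\label{L:two}
For $d\le2$ we have $N_d=M_d$, and this module is free over $\cA_d$.
Moreover, $\dim_qM_1=n/(q)_1$ and $\dim_qM_2=(a+bq+cq^2)/(q)_2$.
\end{lemma}

\begin{proof}
The cases $d\le1$ are clear. With $\delta=z_1-z_2$ we have
$$
M_2=\cA_2\otimes\big(V(2\theta)\oplus\delta{\textstyle\bigwedge^2}\g\oplus\delta^2I_2\big).
$$
The module $N_2$ contains $V(2\theta)$ and is stable under the operators
$$
2(y\otimes t)-(z_1+z_2)y=\delta\,(\ad y\otimes1-1\otimes\ad y).
$$
So it contains $\delta\,[y,e]\wedge e$ for all $y$. By \cite{Ko}, the
kernel of the bracket $\bigwedge^2\g\to\g$ is generated by the vectors
$[x_{-\alpha},e]\wedge e$, where $\alpha$ is a simple root such that
$\theta-\alpha$ is a root. The bracket does not vanish on $h\wedge e$.
Hence $\delta\bigwedge^2\g\subset N_2$.

Applying the operators again, we see that $N_2$ contains $\delta^2$ times
the elements $[y,u]u'-[y,u']u$ of $S^2\g$. Suppose that a symmetric form
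$\beta$ kills all these elements. Then $\beta([y,u],u')$ is skew in $y,u$
and symmetric in $u,u'$, so it is zero. Thus $\beta=0$, and
$\delta^2S^2\g\subset N_2$.
\end{proof}

\begin{lemma}\label{L:supp}
Suppose that $N_m=M_m$ for all $m<d$. Then the $\cA_d$-module $M_d/N_d$
is supported on the line $z_1=\dots=z_d$.
\end{lemma}

\begin{proof}
Take a point $\zeta\in\C^d$ off this line. After a permutation we have
$\zeta_1=\dots=\zeta_r\ne\zeta_i$ for all $i>r$, where $0<r<d$. Put
$$
\cA=\cA_r\otimes\cA_{d-r},\qquad \varrho=\prod_{i\le r<l}(z_i-z_l).
$$
Up to sign, $\varrho$ is the resultant of $\prod_{i\le r}(t-z_i)$ and
$\prod_{i>r}(t-z_i)$. So there is a polynomial in
$\cA[\varrho^{-1}][t]$ which equals $1$ at $z_1,\dots,z_r$ and $0$ at the
other $z_i$. It follows that $\cA[\varrho^{-1}]N_d$ is stable under
$\g[t]$ acting on the first $r$ factors alone, and on the last $d-r$
factors alone. Hence it contains
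$$
N_r\otimes N_{d-r}=M_r\otimes M_{d-r}\supset M_d .
$$
Given $F\in M_d$, we thus have $\varrho^sF\in\cA N_d$ for some $s$.
Choose $p\in\cA$ which is nonzero at $\zeta$ and vanishes on the rest of
$\fS_d\zeta$ outside $(\fS_r\times\fS_{d-r})\zeta$. Averaging
$p\varrho^sF$ over $\fS_d$ gives $\bar pF\in N_d$, where $\bar p\in\cA_d$
is the average of $p\varrho^s$. We have $\bar p(\zeta)\ne0$.
\end{proof}

\section{Global Demazure modules}

The basic module $L_1(\g)$ has an extremal vector $u_d$ of
$\mathfrak h$-weight $d\theta$ and conformal weight $d^2$. The Demazure
module $D(d\theta)=U(\g[t])u_d$ is graded so that $u_d$ has degree $0$.
Thus its vectors of degree $i$ have conformal weight $d^2-i$. The vector
$f(2d-1)u_d$ is a nonzero multiple of $u_{d-1}$, so
$D((d-1)\theta)\subset D(d\theta)$. We need two published facts.

First, by \cite[Theorem 1]{FL} the $\g$-module $D(d\theta)$ is the $d$-th
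tensor power of $D(\theta)=\g\oplus\C$. Hence
\begin{equation}\label{E:dim}
\dim D(d\theta)=(n+1)^d .
\end{equation}
Second, by \cite[Theorem 2]{CV} a finite-dimensional $\g[t]$-module is a
quotient of $D(d\theta)$ if it is generated by a vector $u$ such that
\begin{equation}\label{E:CV}
\mathfrak n_+[t]u=0,\qquad (y\otimes t^s)u=\delta_{s,0}\,d\,\theta(y)u,\qquad
(x_{-\alpha}\otimes t^{d\langle\theta,\alpha\rangle})u=0
\end{equation}
for all $y\in\mathfrak h$, $s\ge0$ and all positive roots $\alpha$. The
additional relations listed in \cite{CV} do not occur for the weight
$d\theta$, because $\langle\theta,\alpha\rangle$ is always an integer.

The next statement is a case of the freeness theorem of \cite{DFF}. The
proof in our situation is short.

\begin{proposition}\label{P:free}
The $\cA_d$-module $\DD_d$ is free, and $\ch\DD_d=\ch D(d\theta)/(q)_d$.
\end{proposition}

\begin{proof}
Evaluate at a point with distinct coordinates $\zeta_i$. The map
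$\g[t]\to\bigoplus_i\g[t]/(t-\zeta_i)^2\g[t]$ is onto, and $e$ generates
$K$ under each summand. So the image of $\DD_d$ is $K^{\otimes d}$, and
$\DD_d$ has rank $(n+1)^d$.

Put $\Phi(t)=\prod_i(t-z_i)\in\cA_d[t]$. By \eqref{E:act}, the operator
$x_{-\alpha}\otimes\Phi(t)^{\langle\theta,\alpha\rangle}$ kills $v_d$.
Indeed, for $\langle\theta,\alpha\rangle=0$ we have $[x_{-\alpha},e]=0$.
For $\langle\theta,\alpha\rangle=1$ we have $\Phi(z_i)=0$ and
$\langle x_{-\alpha},e\rangle=0$. For $\alpha=\theta$ the polynomial
$\Phi^2$ has a double zero at each $z_i$. Hence the image of $v_d$ in the
fibre of $\DD_d$ at the origin satisfies \eqref{E:CV}, and this fibre is a
quotient of $D(d\theta)$. By \eqref{E:dim} its dimension is at most the
rank. By the graded Nakayama lemma $\DD_d$ is free, with fibre
$D(d\theta)$.
\end{proof}

\section{Leading terms}

Let $\cI\subset\cS$ be the ideal generated by the coefficients of the
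fields
\begin{equation}\label{E:rel}
p(x)\ \ (p\in I_2),\qquad r_1=[x,x']-2\tau x,\qquad r_2=\langle x',x'\rangle-2\tau^2 .
\end{equation}
Here $x=x(z)$, $\tau=\tau(z)$, and the prime denotes $d/dz$. Under the
vector field \eqref{E:act}, the variations of $r_1$ and $r_2$ are
$$
\phi\,[y,r_1]+\phi'\big([x,[y,x]]-2\langle y,x\rangle x\big)
\qquad\text{and}\qquad 2\phi'\langle y,r_1\rangle .
$$
By \eqref{E:min} the ideal $\cI$ is $\g[t]$-stable. It vanishes on the
constant arc $x=e$, $\tau=0$. Hence $\DD_d$ is orthogonal to $\cI$.

By the \emph{leading term} of an element of $\cS_d$ we mean its component
with the largest number of factors $\tau_i$. The leading terms of the
relations \eqref{E:rel} generate the ideal $\cI_0$ of coefficients of
\begin{equation}\label{E:lead}
p(x)\ \ (p\in I_2),\qquad \tau x,\qquad \tau^2 .
\end{equation}

An element of $\cM_d(K)$ with exactly $j$ factors $\eta$ is determined by
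its component in $\eta^{\otimes j}\otimes\g^{\otimes m}$, where $m=d-j$.
We call the first $j$ variables $w_1,\dots,w_j$ and the others
$z_1,\dots,z_m$. Then this component lies in $\cA_j\otimes\cM_m(\g)$. Put
$$
\Pi_{j,m}=\prod_{r<s}(w_r-w_s)^2\prod_{r,i}(w_r-z_i).
$$
Orthogonality to the last two fields in \eqref{E:lead} means vanishing at
$w_r=z_i$ and at $w_r=w_s$. By symmetry in the $w_r$, this is the same as
divisibility by $\Pi_{j,m}$. So the graded dual of $(\cS/\cI_0)_d$ is
\begin{equation}\label{E:G}
\bigoplus_{j+m=d}G_{j,m},\qquad G_{j,m}=\Pi_{j,m}\,(\cA_j\otimes M_m).
\end{equation}
Taking the degree of $\eta^{\otimes j}$ into account, we get
\begin{equation}\label{E:chG}
\ch G_{j,m}=\frac{q^{j(j+m)}}{(q)_j}\,\ch M_m .
\end{equation}

Let $\DD_d^{\,j}\subset\DD_d$ consist of the elements all of whose
components have at least $j$ factors $\eta$. This is a decreasing
filtration by $\cA_d$- and $\g[t]$-submodules. The quotient
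$\gr^j\DD_d=\DD_d^{\,j}/\DD_d^{\,j+1}$ embeds in $\cA_j\otimes\cM_m(\g)$,
where $\g[t]$ acts on the second factor only. Clearly $\gr^0\DD_d=N_d$.

\begin{proposition}\label{P:lead}
For $j+m=d$ we have
$$
\Pi_{j,m}\,(\cA_j\otimes N_m)\subset\gr^j\DD_d\subset G_{j,m}.
$$
In particular, $\gr^j\DD_d=G_{j,m}$ whenever $N_m=M_m$.
\end{proposition}

\begin{proof}
An element of $\DD_d^{\,j}$ is orthogonal to $\cI$ and to all monomials
with fewer than $j$ factors $\tau_i$. So its $j$-th component is
orthogonal to $\cI_0$. This gives the second inclusion.

For the first one, let $\Phi$ be as in the proof of
Proposition~\ref{P:free}. The operator $Y_s=f\otimes t^s\Phi(t)$
preserves $\DD_d$. By \eqref{E:act} it acts as
$\sum_iz_i^s\,\Phi'(z_i)\,\epsilon_i$, where $\epsilon_i$ acts on the
$i$-th factor by $y\mapsto\langle f,y\rangle\eta$, $\eta\mapsto0$. Hence
$Y_{s_1}\cdots Y_{s_j}v_d$ has exactly $j$ factors $\eta$, and its
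component is
$$
\pm\,\Pi_{j,m}\sum_{\sigma\in\fS_j}w_{\sigma(1)}^{s_1}\cdots w_{\sigma(j)}^{s_j}\otimes v_m .
$$
These sums span $\cA_j$. It remains to apply $U(\g[t])$.
\end{proof}

\section{Relations among relations of length three}

The relations of length three in $\cO$ are the coefficients of
$p(x(z))\langle y,x(w)\rangle$, where $p\in I_2$ and $y\in\g$. The linear
dependences among them are dual to the cokernel of
$$
\rho\colon\cM_3(\g)\longrightarrow\big(S^2\g/V(2\theta)\big)\otimes\g\otimes\C[z,w],
\qquad F\mapsto F(z,z,w).
$$
The kernel of $\rho$ is $M_3$. We first show that, up to translation,
relations among relations occur only in degrees zero and one.

\begin{lemma}\label{L:syz}
The $\cA_3$-module $M_3$ is free, and $(q)_3\dim_qM_3$ is a polynomial of
degree at most $6$.
\end{lemma}

\begin{proof}
Put $s=z_1+z_2+z_3$. Then $\cA_3=\C[s]\otimes\cA_3'$, where $\cA_3'$
consists of the translation invariant polynomials. Likewise $\rho$ is the
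tensor product of the identity of $\C[s]$ with a map $\rho'$ between
spaces of translation invariant polynomials.

The source of $\rho'$ is free over the two-dimensional polynomial ring
$\cA_3'$. The target is a direct sum of copies of $\C[z-w]$, on which the
quadratic generator of $\cA_3'$ acts injectively. So the image has
positive depth, and the kernel is free.

Let $l\ge2$ and $u\in S^2\g\otimes\g$. Sum
$(z_1-z_3)^{l-1}(z_2-z_3)\,u$ over $\fS_3$. On $z_1=z_2$ only two of the
six terms survive, and they give $2(z-w)^lu$. So $\rho'$ is onto in
degrees $l\ge2$. Therefore
$$
\dim_qM_3=\dim_q\cM_3(\g)-\frac{cn}{(1-q)^2}+\frac{c_0+c_1q}{1-q}
$$
for some integers $c_0,c_1$. The free module $\cM_3(\g)$ is generated in
degrees at most $3$. After multiplication by $(q)_3$, the three terms are
polynomials of degree at most $3$, $4$ and $6$.
\end{proof}

Degree one is controlled by the following lemma. Statements of this kind
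for other projective varieties were studied by J.~Wahl \cite{W}. We write
$\g^x=[\g,x]^\perp$ for the centralizer of $x$.

\begin{lemma}\label{L:conormal}
Let $\omega\colon\OO\to\g$ be a regular map, homogeneous of degree two,
such that $\omega(x)\in\g^x$ for all $x$. Then $\omega$ is the
restriction of the gradient $\nabla p$ of some $p\in I_3$.
\end{lemma}

\begin{proof}
Let $\g=\g_{-2}\oplus\dots\oplus\g_2$ be the grading by $\ad h$, and let
$P\subset G$ be the stabilizer of $\g_2=\C e$. With
$\g^\natural=\g_0\cap\g^e$, we have the $P$-stable filtration
$$
C^0=\g^e=\g^\natural\oplus\g_1\oplus\g_2\ \supset\ C^1=\g_1\oplus\g_2\ \supset\ C^2=\g_2\ \supset\ C^3=0 .
$$
Let $\Gamma^i$ be the space of regular maps $\omega$ of degree two with
$\omega(ge)\in gC^i$ for all $g\in G$. Then $\Gamma^i/\Gamma^{i+1}$
embeds in the space of sections of a homogeneous bundle on $G/P$, whose
fibre is $C^i/C^{i+1}$ twisted by a character. This fibre is a completely
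reducible $P$-module.

By the Borel--Weil theorem, the sections of an irreducible bundle form an
irreducible module or zero, and a nonzero module of sections determines
the bundle. So a $G$-submodule of sections of a completely reducible
bundle is the whole space of sections as soon as its values span the
fibre. It therefore suffices to find, for $i=0,1,2$, a $G$-submodule
$U_i\subset I_3$ whose gradients at $e$ lie in $C^i$ and span
$C^i/C^{i+1}$.

Take $U_0=I_3$. The point $e$ is a smooth point of $\overline\OO$, and
$I_2$ generates $I$. So the gradients of $I_2$ at $e$ span the conormal
space $\g^e$. Multiplying by $\langle f,x\rangle$, we see that the same
holds for $I_3$.

Let $U_1$ be spanned by the cubics $\langle u,(\ad x)^3u'\rangle$ with
$u,u'\in\g$. They vanish on $\OO$. The derivative of $(\ad x)^3$ at $e$
in the direction $y$ is
$$
B(y)=(\ad e)^2\ad y+\ad e\,\ad y\,\ad e+\ad y\,(\ad e)^2 .
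$$
It vanishes for $y$ in the tangent space
$[\g,e]=\C h\oplus\g_1\oplus\g_2$. For $y\in\g^\natural$ it equals
$3\ad y\,(\ad e)^2$, which is zero because $(\ad e)^2\g=\C e$. So the
gradients at $e$ lie in $(\g_0\oplus\g_1\oplus\g_2)^\perp=C^1$. For
$y\in\g_{-1}$ we find $B(y)f=3[e,y]$, and $\ad e\colon\g_{-1}\to\g_1$ is
bijective. Hence the gradients span $C^1/C^2$.

Finally, let $U_2$ consist of the cubics $\Omega(x)\langle u,x\rangle$.
Their gradients at $e$ are $2\langle u,e\rangle e$.
\end{proof}

\begin{proposition}\label{P:three}
We have $N_3=M_3$.
\end{proposition}

\begin{proof}
We first compare the two modules in degrees zero and one. A cubic in
$x_0$ which is orthogonal to $N_3$ vanishes on $\OO$. So it lies in $I_3$
and is zero in $\cO$.

A cubic of degree one has the form $\langle\omega(x_0),x_1\rangle$, where
$\omega\colon\g\to\g$ is quadratic. Suppose that it is orthogonal to
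$N_3$. Pairing with $(y\otimes t)x^{\otimes3}$ for $x\in\OO$ gives
$\langle\omega(x),[y,x]\rangle=0$. By Lemma~\ref{L:conormal} there is
$p\in I_3$ such that the components of $\omega-\nabla p$ lie in $I_2$.
Now $\langle\nabla p(x_0),x_1\rangle$ is the coefficient of $z$ in
$p(x(z))$. Hence our cubic is zero in $\cO$. This shows that $M_3/N_3$
vanishes in degrees zero and one.

Next we bound the degree of $(q)_3\dim_qN_3$. By Lemma~\ref{L:two},
Propositions~\ref{P:free} and \ref{P:lead}, and \eqref{E:chG},
\begin{align}
\dim_qD(2\theta)&=a+bq+(c+n)q^2+nq^3+q^4,\label{E:D2}\\
(q)_3\dim_qN_3&=\dim_qD(3\theta)
-(1+q+q^2)\big(aq^3+bq^4+cq^5+nq^6\big)-q^9 .\label{E:N3}
\end{align}
Since $e(-1)^2\one=0$ in $L_1(\g)$, the subspaces of $L_1(\g)$ of
conformal weights $0$, $1$, $2$ have dimensions at most $1$, $n$, $n+c$.
By \eqref{E:D2} these bounds are attained already in $D(2\theta)$. As
$D(2\theta)\subset D(3\theta)\subset L_1(\g)$, it follows that
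$$
\dim_qD(3\theta)=q^9+nq^8+(n+c)q^7+\text{terms of lower degree}.
$$
These three terms cancel in \eqref{E:N3}. So $(q)_3\dim_qN_3$ has degree
at most $6$, and by Lemma~\ref{L:syz} the same is true of
$(q)_3\dim_q(M_3/N_3)$.

By Lemma~\ref{L:supp}, the module $M_3/N_3$ is finitely generated over
$\C[z_1+z_2+z_3]$. Thus $\dim_q(M_3/N_3)=J(q)/(1-q)$ for a polynomial
$J$. We have just shown that $J(q)(1-q^2)(1-q^3)$ has degree at most $6$,
so $\deg J\le1$. By the first part of the proof $q^2$ divides $J$. Hence
$J=0$.
\end{proof}

\begin{remark}
For $\g$ of type $C_\ell$, the part of $N_3$ of degree one is
$S^5\C^{2\ell}\otimes\C^{2\ell}$. Its dimension
$2\ell\binom{2\ell+4}5$ is the number of relations among relations
counted in \cite[Section 11]{PS}.
\end{remark}

\section{The arc scheme of the minimal nilpotent orbit}

\begin{theorem}\label{T:arcs}
Let $\g$ be any simple Lie algebra. Then $N_d=M_d$ for all $d$, and the
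arc algebra $\cO=J_\infty\C[\overline\OO]$ is an integral domain.
Moreover,
\begin{align}
\frac{\ch D(d\theta)}{(q)_d}&=\sum_{j=0}^d\frac{q^{jd}}{(q)_j}\,\ch\cO_{d-j},\label{E:main}\\
\ch\cO_d&=\sum_{j=0}^d(-1)^jq^{jd-\binom j2}\,
\frac{\ch D((d-j)\theta)}{(q)_j\,(q)_{d-j}} .\label{E:inv}
\end{align}
\end{theorem}

\begin{proof}
We prove by induction on $d$ that $N_d=M_d$ and that the projective
dimension satisfies
$$
\pd_{\cA_d}M_d\le\max(0,d-3).
$$
For $d\le3$ this is contained in Lemmas~\ref{L:two} and \ref{L:syz} and
Proposition~\ref{P:three}.

Let $d\ge4$. By Proposition~\ref{P:lead} and induction, $\DD_d^{\,1}$ has
a filtration with quotients $G_{j,m}\cong\cA_j\otimes M_m$, where $j\ge1$
and $m=d-j$. The ring $\cA_j\otimes\cA_m$ is free over $\cA_d$, so
$$
\pd_{\cA_d}G_{j,m}\le\pd_{\cA_m}M_m\le d-4 .
$$
Hence $\pd\DD_d^{\,1}\le d-4$. Since $\DD_d$ is free and
$N_d=\DD_d/\DD_d^{\,1}$, we obtain $\pd N_d\le d-3$.

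Suppose that $M_d/N_d\ne0$, and let $\mathfrak p$ be one of its
associated primes. By Lemma~\ref{L:supp}, the height of $\mathfrak p$ is
at least $d-1$. By the Auslander--Buchsbaum formula,
$(N_d)_{\mathfrak p}$ has depth at least $2$. The torsion-free module
$(M_d)_{\mathfrak p}$ has depth at least $1$. So
$(M_d/N_d)_{\mathfrak p}$ has depth at least $1$, which contradicts the
choice of $\mathfrak p$. This completes the induction.

Each polynomial in the $x_i$ lies in a finite-dimensional module on which
$G(\C[[z]])$ acts through a connected algebraic group $G(\C[z]/z^r)$.
Hence a polynomial of length $d$ is orthogonal to $N_d$ if and only if it
vanishes on the orbit $G(\C[[z]])e$. This orbit is a cone, and all its
truncations are irreducible. So its ideal is homogeneous and prime. Since
$N_d=M_d$ for all $d$, this ideal is the defining ideal of $\cO$.

Formula \eqref{E:main} follows from Propositions~\ref{P:free} and
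\ref{P:lead} and from \eqref{E:chG}. To invert it, multiply by
$q^{-\binom{d+1}2}y^d$, sum over $d$, and use Euler's identity
$$
\Big(\sum_{j\ge0}\frac{q^{\binom j2}y^j}{(q)_j}\Big)\Big(\sum_{j\ge0}\frac{(-y)^j}{(q)_j}\Big)=1 .
$$
This gives \eqref{E:inv}.
\end{proof}

\section{Classical freeness for the Deligne series}

Put
$$
\chi_\g=\sum_{d\ge0}\frac{q^d\,\ch D(d\theta)}{(q)_d}.
$$
By \eqref{E:G}, \eqref{E:chG} and \eqref{E:main}, this is the character
of $\cS/\cI_0$ graded by conformal weight.

Let $k\ne-h^\vee$, and let $T(m)$ be the Sugawara operators on $L_k(\g)$.
The elements $y(-i-1)$ and $T(-i-2)$, with $y\in\g$ and $i\ge0$, span a
Lie algebra $\mathfrak l$. Let $\mathcal F_d\subset L_k(\g)$ be spanned
by the products of at most $d$ elements of $\mathfrak l$ applied to
$\one$. This is an increasing exhaustive filtration.

\begin{proposition}\label{P:lower}
Let $\g$ be any simple Lie algebra, and let $k\notin\mathbb Z_{\ge0}$,
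$k\ne-h^\vee$. Then the graded dual of $\mathcal F_d/\mathcal F_{d-1}$
contains $\DD_d$. In particular, $\ch L_k(\g)\ge\chi_\g$.
\end{proposition}

\begin{proof}
By the PBW theorem, the assignment
$$
\langle y,x_i\rangle\mapsto y(-i-1),\qquad\tau_i\mapsto-T(-i-2)
$$
defines surjections $\psi_d\colon\cS_d\to\mathcal F_d/\mathcal F_{d-1}$
which preserve conformal weight. We have
$[\g[t],\mathfrak l]\subset\mathfrak l+\g[t]+\C$. By induction on $d$,
the algebra $\g[t]$ preserves $\mathcal F_d$, and on
$\mathcal F_d/\mathcal F_{d-1}$ only the components of these commutators
in $\mathfrak l$ contribute. From
$$
[y(s),u(-i-1)]\equiv[y,u](s-i-1)\bmod\C,\qquad[y(s),T(-i-2)]=s\,y(s-i-2)
$$
we see that $\psi_d$ is a homomorphism for the action on $\cS_d$ dual to
\eqref{E:act}. So the graded dual of $\mathcal F_d/\mathcal F_{d-1}$ is a
$\g[t]$-submodule of $\cM_d(K)$, and it is enough to show that it
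contains $v_d$.

The functional $v_d$ is supported on the subspace of $\cS_d$ of weight
$-d\theta$ and degree zero. This is the line spanned by
$\langle f,x_0\rangle^d$, which $\psi_d$ maps to the class of
$f(-1)^d\one$. The weight $-d\theta$ does not occur in
$\mathcal F_{d-1}$, and
$$
e(1)^df(-1)^d\one=d!\,k(k-1)\cdots(k-d+1)\one\ne0 .
$$
So this class is nonzero, and $v_d$ vanishes on $\ker\psi_d$. The last
assertion follows from Proposition~\ref{P:free}.
\end{proof}

\begin{theorem}\label{T:main}
Let $\g$ be of type $A_2$, $G_2$, $D_4$, $F_4$, $E_6$, $E_7$ or $E_8$,
and let $k=-h^\vee/6-1$. Then $L_k(\g)$ is classically free. More
precisely,
$$
R_{L_k(\g)}=\C[\g]/(W),\qquad\gr L_k(\g)\cong J_\infty\big(\C[\g]/(W)\big),
\qquad\ch L_k(\g)=\chi_\g .
$$
\end{theorem}

\begin{proof}
Put $E=J_\infty(\C[\g]/(W))$. By Lemma~\ref{L:W}(i) and \eqref{E:Li} we
have graded surjections
\begin{equation}\label{E:surj}
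E\longrightarrow J_\infty R_{L_k(\g)}\longrightarrow\gr L_k(\g).
\end{equation}
Map $\cS$ onto $E$ by fixing $x(z)$ and sending $\tau(z)$ to
$\Omega(x(z))$. This preserves $\mathfrak h$-weights and conformal
weights. By Lemma~\ref{L:W}(ii), the kernel contains the coefficients of
$$
p(x)\ \ (p\in W),\qquad\Omega(x)-\tau,\qquad\tau x,\qquad\tau^2 .
$$
Their components of greatest length are the generators \eqref{E:lead} of
$\cI_0$. So the graded algebra associated with the filtration of $E$ by
length in $\cS$ is a quotient of $\cS/\cI_0$. Together with
Proposition~\ref{P:lower} this gives
$$
\chi_\g\le\ch L_k(\g)\le\ch E\le\ch\cS/\cI_0=\chi_\g .
$$
Hence both maps in \eqref{E:surj} are bijective. The description of
$R_{L_k(\g)}$ is the part of degree zero of the first isomorphism.
\end{proof}

\begin{remarks}
(i) In $E$ we have $\Omega(x(z))^2=0$, so all coefficients of
$\Omega(x(z))$ are nilpotent. The quotient by them is the domain $\cO$.
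Hence they generate the nilradical of $\gr L_k(\g)$.

(ii) The proof shows that $\mathcal F_d/\mathcal F_{d-1}$ is exactly the
graded dual of $\DD_d$. So the character of $L_k(\g)$ refined by the
filtration $\mathcal F$ is $\sum_dy^dq^d\ch D(d\theta)/(q)_d$. This
refinement is expected to be the Macdonald index of the corresponding
four-dimensional theory (cf.\ \cite{BMR}). We make no claim about that
identification.

(iii) The surjections \eqref{E:surj} exist also for the quotient of
$V^k(\g)$ by the submodule generated by $\sigma(W)$. So this quotient is
simple, in agreement with \cite{AM}.
\end{remarks}

\section{Rogers--Ramanujan type identities}

Theorem~\ref{T:main} turns every known closed formula for
$\ch L_k(\g)$ into an identity with a positive sum side. We give two
examples.

For $\g=\mathfrak{sl}_3$ the level $-3/2$ is boundary admissible, and by
\cite{KW} the character is an infinite product. The graded dimension of
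$D(d\theta)$ is a sum of products of Gaussian binomial coefficients over
the Gelfand--Tsetlin patterns with top row $(2d,d,0)$, see \cite{CL}. We
obtain
$$
\sum_{d\ge0}\frac{q^d}{(q)_d}\sum_{r,s=0}^d\ \sum_{l=0}^{d+r-s}
\qbin dr\qbin ds\qbin{d+r-s}l=\prod_{j\ge1}\frac1{(1-q^{2j-1})^8}.
$$
Both sides begin with $1+8q+36q^2+128q^3+\cdots$.

For $\g$ of type $D_4$ and $k=-2$, the graded dimension was computed by
T.~Arakawa and K.~Kawasetsu \cite{AK}. With $\sigma_3(m)$ the sum of the
cubes of the divisors of $m$, their formula gives
$$
\sum_{d\ge0}\frac{q^d\dim_qD(d\theta)}{(q)_d}
=\prod_{j\ge1}\frac1{(1-q^j)^{10}}\ \sum_{m\ge1}m\,\sigma_3(m)\,q^{m-1}.
$$
Both sides begin with $1+28q+329q^2+2632q^3+\cdots$.

\end{document}
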